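\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\def\d{\mathrm{d}}
\def\D{\mathscr D}
\def\dom{\mathcal D}
\def\E{\mathcal E}
\def\H{\mathcal H}
\def\M{\mathfrak M}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\SS{\mathscr S}
\def\Z{\mathbb Z}
\def\e{\mathop{\mathrm{e}}\nolimits}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\slim}{s\hspace{0.1pt}-\hspace{0.1pt}lim}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{Quantum time delay for unitary operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sambou and Tiedra de Aldecoa proved that the symmetrised time delay of a unitary
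scattering system, defined through sojourn times, equals the expectation value of an
Eisenbud-Wigner-type operator. We derive their theorem from one inequality, a
first-order Taylor formula for the probability of presence in a dilated region, whose
remainder is summable in time. The inequality comes from Duhamel's formula and a cutoff.
Neither Mourre theory nor the Trotter product formula nor integration by parts in
oscillatory integrals is needed. The proof requires less regularity of the propagator
and less decay of the states, and it also covers the non-symmetrised time delay.
\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{section_intro}

The equality between time delay defined through sojourn times and Eisenbud-Wigner time
delay is a classical topic in the scattering theory of self-adjoint operators (see for
instance \cite{AC87,GT07,Jen81,Tie09}). A model-independent version is due to Richard
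and Tiedra de Aldecoa \cite{RT12_0,RT12}, and its counterpart for unitary operators to
Sambou and Tiedra de Aldecoa \cite{ST19}. Our aim is to give a short and self-contained
proof of the main theorem of \cite{ST19}.

The setting is as follows. One is given a free propagator $U_0$ and position operators
$Q=(Q_1,\ldots,Q_d)$ in a Hilbert space $\H_0$, a full propagator $U$ in a Hilbert space
$\H$, and the resulting scattering operator $S$. An even Schwartz function $f\ge0$, equal
to $1$ near the origin, describes a region of size $r$ through the operator $f(Q/r)$. A
freely evolving state spends the time
$$
T_r^0(\varphi):=\sum_{n\in\Z}\big\langle U_0^n\varphi,f(Q/r)U_0^n\varphi\big\rangle
$$
in this region, and there is a similar sojourn time $T_r(\varphi)$ for the full
evolution. The theorem \cite[Thm.~5.3]{ST19} asserts that, for suitable $\varphi$,
\begin{equation}\label{eq_main}
\lim_{r\to\infty}
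\Big(T_r(\varphi)-\tfrac12\big(T_r^0(\varphi)+T_r^0(S\varphi)\big)\Big)
=\big\langle\varphi,S^*[T_f,S]\varphi\big\rangle,
\end{equation}
where $T_f$ is an explicit time operator for $U_0$. In the cases where $T_f$ acts as
$-U_0\frac\d{\d U_0}$, this is the unitary Eisenbud-Wigner formula.

The difficulty lies in the free evolution. In \cite{ST19}, a conjugate operator and a
Mourre estimate are used to show that the sojourn times are finite. The Trotter formula
then turns the summands into operator-valued oscillatory integrals. Two rounds of double
integration by parts allow one to replace the sum by an integral and to pass to the
limit. We replace all of this by the following inequality, in which $V$ is the velocity
operator:
\begin{equation}\label{eq_key_intro}
\Big|\big\langle U_0^n\varphi,f(\tfrac Qr)U_0^n\varphi\big\rangle
-\big\langle\varphi,f(\tfrac{nV}r)\varphi\big\rangle
-\tfrac1r\re\sum_{j=1}^d
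\big\langle Q_j\varphi,(\partial_jf)(\tfrac{nV}r)\varphi\big\rangle\Big|
\le\frac{\rm Const.}{n^2+r^2}.
\end{equation}
For $|n|\le r$, it follows by inserting Duhamel's formula into itself. For $|n|>r$, it
follows from the case $|n|=r$ by rescaling and positivity. It then remains to sum over
$n$. The sojourn times are seen to be finite, the second term is even in $n$ and
disappears on symmetrisation, the third term gives a Riemann sum for
$\langle\varphi,T_f\varphi\rangle$, and the remainders add up to $O(1/r)$.

The paper is organised as follows. In Section \ref{section_free}, we state the
assumptions on $U_0$ and $Q$ and derive the commutation relations that we need. In
Section \ref{section_summation}, we prove \eqref{eq_key_intro} (Proposition
\ref{prop_key}) and sum it (Theorem \ref{thm_summation}). In Section
\ref{section_delay}, we obtain \eqref{eq_main} (Theorem \ref{thm_sym}) and its
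non-symmetrised version (Theorem \ref{thm_non_sym}). Besides the spectral theorem and
elementary facts on von Neumann algebras, we only use the basic properties of the class
$C^1$ recalled in \eqref{eq_C1}. The results contain those of
\cite[Thms.~5.3 \& 5.9]{ST19}, and improve on them in three respects:
\begin{enumerate}
\item[$\bullet$] The vectors $\varphi$ and $S\varphi$ need only belong to the domain
$\dom_1$ of $T_f$. This asks for one power of $|Q|$, instead of two.
\item[$\bullet$] Nothing is assumed on the second commutators of $V$ with $Q$.
\item[$\bullet$] For the non-symmetrised time delay, the growth condition
\cite[Assumption~5.6]{ST19} and the separate hypothesis that $S$ commutes with $V^2$ are
not needed.
\end{enumerate}

We close this introduction with the origin of the ideas that we use. The framework, the
operator $T_f$ and the Fourier representation of $f(Q/r)$ come from
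\cite{RT12_0,ST19,Tie09}. The statements of Section \ref{section_free} and Lemma
\ref{lemma_T_f} are in substance in \cite{RT12_0,ST19}; we prove them anew. The reduction
to the free evolution in Section \ref{section_delay} is the usual one (see
\cite{AC87,GT07,Jen81} and \cite[Lemma~4.2]{RT12}). The first-order expansion in
\eqref{eq_key_intro} appears as a formal argument in \cite[Sec.~5]{RT12}, and it
underlies the classical formula of \cite{GoT11}. For translation invariant quantum walks
and $r=n$, its leading term is the weak limit theorem of \cite{GJS04}, and the correction
of order $1/n$ is studied in \cite{AVWW11}. The separate treatment of small velocities is
in the spirit of minimal velocity estimates \cite{HSS99}. What we believe to be new is
the uniform remainder in \eqref{eq_key_intro}, and the proof of \eqref{eq_main} based on
it.

\section{Free propagator and position operators}\label{section_free}

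Scalar products are linear in the second argument, and $\dom(A)$ is the domain of $A$.
We write $E^A$ for the spectral measure of a normal operator, or of a strongly commuting
family, $A$. For $h$ in the Schwartz space $\SS(\R^d)$, we normalise $\widehat h$ so that
$h(v)=\int_{\R^d}\d x\,\widehat h(x)\e^{ix\cdot v}$.

We recall the following from \cite[Sec.~6.2]{ABG96}. Let $H$ and $A$ be self-adjoint, and
let $R:=(H-\omega)^{-1}$ with $\omega$ non-real. One says that $H$ is of class $C^1(A)$
if $t\mapsto\e^{-itA}R\e^{itA}$ is strongly $C^1$; this does not depend on $\omega$. The
form $i[H,A]$ then extends continuously from $\dom(H)\cap\dom(A)$ to $\dom(H)$, and
defines an operator $H':\dom(H)\to\dom(H)^*$. Moreover, $R\;\!\dom(A)\subset\dom(A)$, and
\begin{equation}\label{eq_C1}
\tfrac\d{\d t}\big|_{t=0}\e^{-itA}R\e^{itA}=-RH'R\quad\hbox{strongly},\qquad
AR=RA-iRH'R\quad\hbox{on }\dom(A).
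\end{equation}

From now on, $U_0$ is a unitary operator in $\H_0$, and $Q_1,\ldots,Q_d$ are strongly
commuting self-adjoint operators in $\H_0$. We set
$U_0(x):=\e^{-ix\cdot Q}U_0\e^{ix\cdot Q}$ for $x\in\R^d$, and we write $(e_j)$ for the
standard basis of $\R^d$. The next two assumptions are in force throughout the paper.

\begin{Assumption}[Regularity]\label{ass_regularity}
There is a core $\D$ for $Q^2$ such that, for each $j$, the derivative
$$
V_j\phi:=\tfrac\d{\d t}\big|_{t=0}\,iU_0(te_j)U_0^{-1}\phi,\quad\phi\in\D,
$$
exists in norm and defines an essentially self-adjoint operator. For each $k$, its
closure $V_j$ is of class $C^1(Q_k)$, and $V'_{jk}:=i[V_j,Q_k]$ maps $\dom(V_j)$ into
$\H_0$.
\end{Assumption}

\begin{Assumption}[Commutation]\label{ass_commute}
The operators $U_0(x)$, $x\in\R^d$, commute with one another.
\end{Assumption}

The first assumption is a part of \cite[Assumption~2.2]{ST19}, and the second is
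\cite[Assumption~2.4]{ST19}. Let $\M$ be the von Neumann algebra generated by the
operators $U_0(x)$. It is abelian, and it is stable under conjugation by
$\e^{ix\cdot Q}$.

\begin{Lemma}\label{lemma_commute}
The spectral projections of each $V_j$ belong to $\M$. In particular,
$U_0,V_1,\ldots,V_d$ strongly commute. Each $B\in\M$ preserves $\dom(V_j)$ and satisfies
$V'_{jk}B=BV'_{jk}$ on $\dom(V_j)$.
\end{Lemma}

\begin{proof}
We use the standard argument for strong resolvent convergence. For $t>0$, let
$C_t:=t^{-1}\big(U_0(te_j)U_0^{-1}-1\big)\in\M$. This operator is normal with spectrum in
$\{\re z\le0\}$, so $\|(1-C_t)^{-1}\|\le1$. For $\phi\in\D$, we thus have
$$
(1-C_t)^{-1}(1+iV_j)\phi-\phi=(1-C_t)^{-1}(C_t+iV_j)\phi\to0
\quad\hbox{as }t\searrow0.
$$
Since $(1+iV_j)\D$ is dense, $(1-C_t)^{-1}$ converges strongly to $(1+iV_j)^{-1}$. So
$\M$ contains $(1+iV_j)^{-1}$, and hence the spectral projections of $V_j$. As $\M$ is
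abelian, each $B\in\M$ commutes with $R:=(V_j+i)^{-1}$ and preserves $\dom(V_j)$.

By \eqref{eq_C1}, $RV'_{jk}R$ is a strong limit of elements of $\M$, so it commutes with
$B$. This gives $RV'_{jk}BR=RBV'_{jk}R$. The last claim follows, since $R$ is injective
with range $\dom(V_j)$.
\end{proof}

We set $V:=(V_1,\ldots,V_d)$ and
$\E:=\bigcap_{j=1}^d\big(\dom(Q_j)\cap\dom(V_j)\big)$.

\begin{Lemma}[Commutation relations]\label{lemma_relations}
Let $\psi\in\E$, $n\in\Z$, $y\in\R^d$ and $h\in\SS(\R^d)$. Then $U_0^n\psi$,
$\e^{iy\cdot V}\psi$ and $h(V)\psi$ belong to $\E$, and for each $k$
\begin{enumerate}
\item[(a)] $Q_kU_0^n\psi=U_0^n(Q_k+nV_k)\psi$,
\item[(b)] $Q_k\e^{iy\cdot V}\psi=\e^{iy\cdot V}\big(Q_k-\sum_jy_jV'_{jk}\big)\psi$,
\item[(c)] $Q_kh(V)\psi=h(V)Q_k\psi+i\sum_jV'_{jk}(\partial_jh)(V)\psi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The three vectors belong to each $\dom(V_j)$ by Lemma \ref{lemma_commute}.

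(a) Let $K_t:=U_0(te_k)U_0^{-1}$ and $\phi\in\D$. Assumption \ref{ass_commute} gives
$U_0(te_k)^n=K_t^nU_0^n$, so that
\begin{equation}\label{eq_K}
\big\langle\e^{itQ_k}\phi,U_0^n\e^{itQ_k}\psi\big\rangle
=\big\langle K_t^{-n}\phi,U_0^n\psi\big\rangle.
\end{equation}
We have $K_t^{-n}-1=P(K_t)(K_t-1)$, where $P$ is a Laurent polynomial with $P(1)=-n$, and
$K_t^{\pm1}\to1$ strongly as $t\to0$. Thus $K_t^{-n}\phi$ has derivative $inV_k\phi$ at
$t=0$. Differentiating \eqref{eq_K} at $t=0$, we get
$$
\big\langle Q_k\phi,U_0^n\psi\big\rangle
=\big\langle\phi,U_0^n(Q_k+nV_k)\psi\big\rangle.
$$
This proves the claim, because a core for $Q^2$ is a core for $Q_k$.

(b) Fix $j$ and $t\ne0$, and let $R_m:=(1-itV_j/m)^{-1}$ for $m\ge1$. By \eqref{eq_C1}
and Lemma \ref{lemma_commute}, $R_m$ preserves $\E$, and
$Q_kR_m=R_mQ_k-\frac tmR_m^2V'_{jk}$ on $\E$. Applying this $m$ times gives
$$
Q_kR_m^m\psi=R_m^mQ_k\psi-tR_m^{m+1}V'_{jk}\psi.
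$$
As $m\to\infty$, both $R_m^m$ and $R_m^{m+1}$ converge strongly to $\e^{itV_j}$. Since
$Q_k$ is closed, we obtain the claim for $y=te_j$. The general case follows by writing
$\e^{iy\cdot V}=\prod_j\e^{iy_jV_j}$ and using Lemma \ref{lemma_commute}.

(c) Integrate (b) against $\widehat h(y)\,\d y$, and use the closedness of $Q_k$ and
Lemma \ref{lemma_commute}.
\end{proof}

We now recall from \cite{ST19} the states for which the time delay is considered.

\begin{Definition}[Critical values of $U_0$]
A point $z\in\S^1$ is regular if there is an open arc $\Theta$ centred at $z$ such that
\begin{equation}\label{eq_regular}
\lim_{\varepsilon\searrow0}
\big\|\big(V^2(V^2+1)^{-1}+\varepsilon\big)^{-1}E^{U_0}(\Theta)\big\|<\infty.
\end{equation}
The other points form the closed set $\kappa(U_0)$ of critical values.
\end{Definition}

Fix a self-adjoint operator $D$, strongly commuting with $U_0$, such that each
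$\rho\in C^\infty_{\rm c}(\R)$ satisfies $\rho(D)=\rho(D)\eta(V^2)$ for some
$\eta\in C^\infty_{\rm c}(\R)$. One can take $D=V^2$, for example. For $t\ge0$, let
$\dom_t$ be the set of $\varphi\in\dom\big((1+Q^2)^{t/2}\big)$ such that
$$
\varphi=\zeta(U_0)\varphi=\rho(D)\varphi\quad\hbox{for some }
\zeta\in C^\infty_{\rm c}\big(\S^1\setminus\kappa(U_0)\big)
\hbox{ and }\rho\in C^\infty_{\rm c}(\R).
$$
Clearly $\dom_2\subset\dom_1$.

\begin{Lemma}\label{lemma_annulus}
Each $\varphi\in\dom_1$ belongs to $\E$, and there are $0<a<b$ such that
\begin{equation}\label{eq_annulus}
\varphi=E^V\big(\{a\le|v|\le b\}\big)\varphi.
\end{equation}
\end{Lemma}

\begin{proof}
Choose $\eta$ with $\overline\rho(D)=\overline\rho(D)\eta(V^2)$. Taking adjoints, we get
$\varphi=\rho(D)\varphi=\overline\eta(V^2)\varphi$. This gives the upper bound $b$ and
the inclusion $\varphi\in\E$.

Next, suppose that the limit \eqref{eq_regular} is less than $a^{-2}$. Then the
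projection $E^V(\{|v|<a\})E^{U_0}(\Theta)$ vanishes, since a unit vector in its range
would make the norm in \eqref{eq_regular} at least $(a^2+\varepsilon)^{-1}$. Covering the
support of $\zeta$ by finitely many arcs $\Theta$, and taking the smallest of the
corresponding numbers $a$, we get $E^V(\{|v|<a\})\varphi=0$.
\end{proof}

\section{Summation formula}\label{section_summation}

In this section, we fix $\varphi\in\dom_1$ and $a,b$ as in \eqref{eq_annulus}. Constants
may depend on $\varphi$, but never on $n$ or $r$.

\subsection{A Taylor formula for the free evolution}

For a real function $h\in\SS(\R^d)$, $n\in\Z$ and $r>0$, we consider the remainder
$$
\Delta_{n,r}(h):=\big\langle U_0^n\varphi,h(\tfrac Qr)U_0^n\varphi\big\rangle
-\big\langle\varphi,h(\tfrac{nV}r)\varphi\big\rangle
-\tfrac1r\re\sum_j\big\langle Q_j\varphi,(\partial_jh)(\tfrac{nV}r)\varphi\big\rangle.
$$
We also set $N(h):=\int_{\R^d}\d x\,|\widehat h(x)|\,|x|^2(1+|x|)^2$, which is a
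continuous seminorm on $\SS(\R^d)$.

\begin{Lemma}[Short times]\label{lemma_short}
There is a constant $c$, independent of $h$, such that
$|\Delta_{n,r}(h)|\le cN(h)\;\!r^{-2}$ whenever $|n|\le r$.
\end{Lemma}

\begin{proof}
Fix $x\in\R^d$, and set
$$
X:=\tfrac1r\;\!x\cdot Q,\qquad Y:=\tfrac nr\;\!x\cdot V,\qquad
G_t:=U_0^{-n}\e^{itX}U_0^n,\qquad\varphi_t:=\e^{itY}\varphi.
$$
By Lemma \ref{lemma_relations}(b), we have $\varphi_t\in\E$ and
\begin{equation}\label{eq_affine}
X\varphi_t=\e^{itY}(X\varphi-t\xi),\qquad
\xi:=\tfrac n{r^2}\sum_{j,k}x_jx_kV'_{jk}\varphi.
\end{equation}
Since $|n|\le r$, it follows for $|t|\le1$ that
$$
\|X\varphi_t\|\le M:=\|X\varphi\|+\|\xi\|\le{\rm Const.}\;\!r^{-1}|x|(1+|x|).
$$
By Lemma \ref{lemma_relations}(a), $\frac\d{\d s}G_s\psi=iG_s(X+Y)\psi$ for $\psi\in\E$.
Hence $\frac\d{\d s}G_s\varphi_{t-s}=iG_sX\varphi_{t-s}$, which is continuous in $s$ by
\eqref{eq_affine}. This gives Duhamel's formula
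\begin{equation}\label{eq_Duhamel}
G_t\varphi-\varphi_t=i\int_0^t\d s\,G_sX\varphi_{t-s}.
\end{equation}
We use it twice. First, it shows that $\|G_t\varphi-\varphi_t\|\le M$ for $|t|\le1$.
Second, it gives
$$
\langle\varphi,G_1\varphi\rangle-\langle\varphi,\varphi_1\rangle
=i\int_0^1\d s\,\langle G_{-s}\varphi,X\varphi_{1-s}\rangle.
$$
So replacing $G_{-s}\varphi$ by $\varphi_{-s}$ changes the last integral by at most
$M^2$. By \eqref{eq_affine}, the new integrand
$$
\langle\varphi_{-s},X\varphi_{1-s}\rangle
=\big\langle\varphi_{-1},X\varphi-(1-s)\xi\big\rangle
$$
is affine in $s$. Its integral is therefore the mean of its values at $s=0$ and $s=1$,
and we obtain
$$
\Big|\big\langle U_0^n\varphi,\e^{iX}U_0^n\varphi\big\rangle
-\big\langle\varphi,\e^{iY}\varphi\big\rangle
-\tfrac i2\Big(\big\langle X\varphi,\e^{iY}\varphi\big\rangle
+\big\langle\varphi,\e^{iY}X\varphi\big\rangle\Big)\Big|\le M^2.
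$$
We now integrate against $\widehat h(x)\,\d x$. The operators $\e^{iX}$, $\e^{iY}$ and
$ix_j\e^{iY}$ become $h(Q/r)$, $h(nV/r)$ and $(\partial_jh)(nV/r)$. Since $h$ is real,
the expression between the bars becomes $\Delta_{n,r}(h)$, and the claim follows.
\end{proof}

The case of long times reduces to the case $r=|n|$ of this lemma.

\begin{Proposition}[All times]\label{prop_key}
For each real $f\in\SS(\R^d)$, there is a constant $c_f$ such that
$$
|\Delta_{n,r}(f)|\le\frac{c_f}{n^2+r^2}\quad\hbox{for all $n\in\Z$ and $r>0$.}
$$
\end{Proposition}

\begin{proof}
For $|n|\le r$, this is Lemma \ref{lemma_short}. So let $m:=|n|>r$, $\mu:=m/r>1$ and
$f_\mu(v):=f(\mu v)$. Fix $\theta\in C^\infty_{\rm c}(\{|v|<a\})$ with $\theta\ge0$ and
$\theta=1$ near $0$. Then
$$
\Delta_{n,r}(f)=\Delta_{n,m}(f_\mu)
=\Delta_{n,m}\big((1-\theta)f_\mu\big)+\Delta_{n,m}(\theta f_\mu).
$$
For $L\ge|\alpha|$ and $v\ne0$, we have
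$$
|(\partial^\alpha f_\mu)(v)|\le c_{\alpha,L}\;\!\mu^{|\alpha|}(\mu|v|)^{-L}
\le c_{\alpha,L}|v|^{-L}.
$$
Since $1-\theta$ vanishes near $0$, the functions $(1-\theta)f_\mu$, $\mu>1$, form a
bounded subset of $\SS(\R^d)$. By Lemma \ref{lemma_short}, the first term is thus bounded
by ${\rm Const.}\;\!m^{-2}$.

If $h$ is supported in $\{|v|<a\}$, then $h(\pm V)\varphi=0$ and
$(\partial_jh)(\pm V)\varphi=0$ by \eqref{eq_annulus}. In that case
$\Delta_{n,m}(h)=\langle U_0^n\varphi,h(Q/m)U_0^n\varphi\rangle$, which is a positive
functional of $h$. As $|\theta f_\mu|\le\|f\|_\infty\theta$, Lemma \ref{lemma_short}
gives
$$
|\Delta_{n,m}(\theta f_\mu)|\le\|f\|_\infty\;\!\Delta_{n,m}(\theta)
\le c\;\!\|f\|_\infty N(\theta)\;\!m^{-2}.
$$
We conclude by noting that $m^{-2}\le2(n^2+r^2)^{-1}$.
\end{proof}

\subsection{The time operator}

Let $f\in\SS(\R^d)$ be real and equal to $1$ near $0$, and let $\chi_{[0,1]}$ be the
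indicator function of $[0,1]$. For $v\ne0$, set
$$
R_f(v):=\int_0^\infty\frac{\d\mu}\mu\,\big(f(\mu v)-\chi_{[0,1]}(\mu)\big).
$$
Differentiation under the integral sign shows that $R_f$ is smooth on
$\R^d\setminus\{0\}$, with
\begin{equation}\label{eq_R_f}
(\partial_kR_f)(v)=\int_0^\infty\d\mu\,(\partial_kf)(\mu v)
=|v|^{-1}(\partial_kR_f)\big(\tfrac v{|v|}\big).
\end{equation}
Written in components, the time operator of \cite[Prop.~4.3]{ST19} is given on $\dom_1$
by
\begin{equation}\label{eq_T_f}
T_f\varphi:=\tfrac12\sum_k\Big(Q_k(\partial_kR_f)(V)
+(\partial_kR_f)\big(\tfrac V{|V|}\big)
\Big(Q_k|V|^{-1}+i\sum_jV'_{jk}V_j|V|^{-3}\Big)\Big)\varphi.
\end{equation}
Functions of $V$ that are undefined at $v=0$ are given the value $0$ there; this choice
plays no role.

\begin{Lemma}[Operator $T_f$]\label{lemma_T_f}
The vector $T_f\varphi$ is well-defined, and
$$
\langle\varphi,T_f\varphi\rangle
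=\re\sum_k\big\langle Q_k\varphi,(\partial_kR_f)(V)\varphi\big\rangle.
$$
\end{Lemma}

\begin{proof}
By \eqref{eq_annulus}, a function that is smooth on $\R^d\setminus\{0\}$ acts on
$\varphi$ as a function in $C^\infty_{\rm c}(\R^d)$. It thus maps $\varphi$ into $\E$ by
Lemma \ref{lemma_relations}, and each term of \eqref{eq_T_f} makes sense. Choose a real
$h\in C^\infty_{\rm c}(\R^d)$ with $h(v)=|v|^{-1}$ near $\{a\le|v|\le b\}$. Then Lemma
\ref{lemma_relations}(c) reads
$$
\Big(Q_k|V|^{-1}+i\sum_jV'_{jk}V_j|V|^{-3}\Big)\varphi=h(V)Q_k\varphi,
$$
while \eqref{eq_R_f} gives
$h(V)(\partial_kR_f)(V/|V|)\varphi=(\partial_kR_f)(V)\varphi$. Therefore
$$
\langle\varphi,T_f\varphi\rangle
=\tfrac12\sum_k\Big(\big\langle Q_k\varphi,(\partial_kR_f)(V)\varphi\big\rangle
+\big\langle(\partial_kR_f)(V)\varphi,Q_k\varphi\big\rangle\Big).\qedhere
$$
\end{proof}

\subsection{Proof of the summation formula}

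For $\psi\in\H_0$, we write
$p_{n,r}(\psi):=\langle U_0^n\psi,f(Q/r)U_0^n\psi\rangle$.

\begin{Theorem}[Summation formula]\label{thm_summation}
Let $f\in\SS(\R^d)$ be real, even and equal to $1$ near $0$, and let $\varphi\in\dom_1$.
Then, for each $r>0$, the series below converge absolutely, and
\begin{equation}\label{eq_sum}
\Big|\sum_{n\ge1}p_{\pm n,r}(\varphi)
-\sum_{n\ge1}\big\langle\varphi,f(nV/r)\varphi\big\rangle
\mp\langle\varphi,T_f\varphi\rangle\Big|\le\frac{\rm Const.}r.
\end{equation}
In particular,
\begin{equation}\label{eq_sum_odd}
\lim_{r\to\infty}\tfrac12\sum_{n\ge1}\big(p_{n,r}(\varphi)-p_{-n,r}(\varphi)\big)
=\langle\varphi,T_f\varphi\rangle.
\end{equation}
\end{Theorem}

\begin{proof}
Let $g(\mu):=\re\sum_j\langle Q_j\varphi,(\partial_jf)(\mu V)\varphi\rangle$. Since $f$
is even, $g$ is odd, and the definition of $\Delta_{\pm n,r}(f)$ reads
$$
p_{\pm n,r}(\varphi)=\big\langle\varphi,f(nV/r)\varphi\big\rangle
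\pm\tfrac1r\;\!g(n/r)+\Delta_{\pm n,r}(f).
$$
By \eqref{eq_annulus}, the functions $\mu\mapsto\langle\varphi,f(\mu V)\varphi\rangle$
and $g$ belong to $\SS(\R)$. By Proposition \ref{prop_key},
$$
\sum_{n\ge1}|\Delta_{\pm n,r}(f)|\le\int_0^\infty\frac{c_f\,\d t}{t^2+r^2}
=\frac{\pi c_f}{2r}.
$$
So all the series converge absolutely. Finally, the Riemann sum satisfies
$$
\Big|\tfrac1r\sum_{n\ge1}g(n/r)-\int_0^\infty\d\mu\,g(\mu)\Big|
\le\tfrac1r\int_0^\infty\d\mu\,|g'(\mu)|,
$$
and $\int_0^\infty\d\mu\,g(\mu)=\langle\varphi,T_f\varphi\rangle$ by \eqref{eq_R_f} and
Lemma \ref{lemma_T_f}.
\end{proof}

\section{Quantum time delay}\label{section_delay}

\subsection{Symmetrised time delay}

Let $U$ be a unitary operator in a Hilbert space $\H$, and let $J:\H_0\to\H$ be bounded.
We write $\H_{\rm ac}(U)$ for the absolutely continuous subspace of $U$, and
$P_{\rm ac}(U_0)$ for the projection onto that of $U_0$.

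\begin{Assumption}[Wave operators]\label{ass_wave}
The limits $W_\pm:=\slim_{n\to\pm\infty}U^{-n}JU_0^nP_{\rm ac}(U_0)$ exist. They are
partial isometries from subspaces $\H_0^\pm\subset\H_0$ onto $\H_{\rm ac}(U)$.
\end{Assumption}

The definition of $W_\pm$ gives $U^nW_\pm=W_\pm U_0^n$. Since $W_+W_+^*$ is the
projection onto the range of $W_-$, the scattering operator $S:=W_+^*W_-$ satisfies
\begin{equation}\label{eq_S}
W_+S=W_-\qquad\hbox{and}\qquad S^*S\varphi=\varphi\quad\hbox{for }\varphi\in\H_0^-.
\end{equation}

Let $L_n:\H\to\H_0$, $n\in\Z$, be possibly unbounded operators such that
$L_nU^nW_\pm E^D(I)$ is bounded for each compact set $I\subset\R$. For
$\varphi\in\H_0^-\cap\dom_1$, the vectors $u_n:=L_nU^nW_-\varphi$ are then well-defined.
The sojourn times of \cite{ST19} are $T_r^0(\varphi):=\sum_{n\in\Z}p_{n,r}(\varphi)$ and
$T_r(\varphi):=T_{r,1}(\varphi)+T_2(\varphi)$, where
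$$
T_{r,1}(\varphi):=\sum_{n\in\Z}\big\langle u_n,f(Q/r)u_n\big\rangle,\qquad
T_2(\varphi):=\sum_{n\in\Z}\big(\|\varphi\|^2-\|u_n\|^2\big).
$$
The symmetrised and non-symmetrised time delays are
$$
\tau_r^{\rm sym}(\varphi)
:=T_r(\varphi)-\tfrac12\big(T_r^0(\varphi)+T_r^0(S\varphi)\big),\qquad
\tau_r^{\rm nsym}(\varphi):=T_r(\varphi)-T_r^0(\varphi).
$$

\begin{Theorem}[Symmetrised time delay]\label{thm_sym}
Suppose that Assumptions \ref{ass_regularity}, \ref{ass_commute} and \ref{ass_wave} hold,
that $f\in\SS(\R^d)$ is non-negative, even and equal to $1$ near $0$, and that the
operators $L_n$ are as above. Let $\varphi\in\H_0^-\cap\dom_1$ be such that
$S\varphi\in\dom_1$ and
\begin{equation}\label{eq_l_one}
\sum_{n\le0}\big\|(L_nW_--1)U_0^n\varphi\big\|
+\sum_{n\ge0}\big\|(L_nW_+-1)U_0^nS\varphi\big\|<\infty.
\end{equation}
Then $T_r^0(\varphi)$, $T_r^0(S\varphi)$, $T_{r,1}(\varphi)$ and $T_2(\varphi)$ are
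finite for each $r>0$, and
$$
\lim_{r\to\infty}\tau_r^{\rm sym}(\varphi)
=\big\langle\varphi,S^*[T_f,S]\varphi\big\rangle.
$$
\end{Theorem}

\begin{proof}
Set $w_n:=U_0^n\varphi$ for $n<0$ and $w_n:=U_0^nS\varphi$ for $n\ge0$. By \eqref{eq_S},
we have $\|w_n\|=\|\varphi\|$ and $u_n=L_nW_-U_0^n\varphi=L_nW_+U_0^nS\varphi$. So
\eqref{eq_l_one} implies $\sum_n\|u_n-w_n\|<\infty$. In particular, the sequence $(u_n)$
is bounded, and each bounded operator $B$ satisfies
\begin{equation}\label{eq_domination}
\big|\langle u_n,Bu_n\rangle-\langle w_n,Bw_n\rangle\big|
\le{\rm Const.}\;\!\|B\|\,\|u_n-w_n\|.
\end{equation}
The free sojourn times converge absolutely by Theorem \ref{thm_summation}. Taking
$B=f(Q/r)$ and $B=1$ in \eqref{eq_domination}, we see that $T_{r,1}(\varphi)$ and
$T_2(\varphi)$ do so too. With $B_r:=f(Q/r)-1$, we have
$$
T_r(\varphi)-\sum_{n\in\Z}\big\langle w_n,f(Q/r)w_n\big\rangle
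=\sum_{n\in\Z}\big(\langle u_n,B_ru_n\rangle-\langle w_n,B_rw_n\rangle\big).
$$
The operators $B_r$ are uniformly bounded and tend strongly to $0$ as $r\to\infty$. So
the right-hand side tends to $0$, by \eqref{eq_domination} and dominated convergence.
Subtracting $\frac12\big(T_r^0(\varphi)+T_r^0(S\varphi)\big)$, we get
\begin{align*}
\tau_r^{\rm sym}(\varphi)
&=\tfrac12\sum_{n\ge1}\big(p_{n,r}(S\varphi)-p_{-n,r}(S\varphi)\big)
-\tfrac12\sum_{n\ge1}\big(p_{n,r}(\varphi)-p_{-n,r}(\varphi)\big)\\
&\quad+\tfrac12\big(p_{0,r}(S\varphi)-p_{0,r}(\varphi)\big)+o(1).
\end{align*}
The second line tends to $\frac12\big(\|S\varphi\|^2-\|\varphi\|^2\big)=0$. By
\eqref{eq_sum_odd} and \eqref{eq_S}, the first line tends to
$$
\langle S\varphi,T_fS\varphi\rangle-\langle\varphi,T_f\varphi\rangle
=\big\langle\varphi,S^*[T_f,S]\varphi\big\rangle.\qedhere
$$
\end{proof}

Since $\dom_2\subset\dom_1$, this proves \cite[Thm.~5.3]{ST19}.

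\subsection{Non-symmetrised time delay}

The theorem above uses the difference of the two formulas \eqref{eq_sum}. Their sum gives
the non-symmetrised result. For $\nu>0$ and $v\ne0$, let
$F_{\nu,f}(v):=\sum_{n\in\Z}f(\nu nv)$.

\begin{Theorem}[Non-symmetrised time delay]\label{thm_non_sym}
In addition to the hypotheses of Theorem \ref{thm_sym}, suppose that $S$ commutes with
$\eta(V^2)F_{\nu,f}(V)$ for all $\eta\in C^\infty_{\rm c}\big((0,\infty)\big)$ and
$\nu>0$. Then
$$
\lim_{r\to\infty}\tau_r^{\rm nsym}(\varphi)
=\lim_{r\to\infty}\tau_r^{\rm sym}(\varphi)
=\big\langle\varphi,S^*[T_f,S]\varphi\big\rangle.
$$
\end{Theorem}

\begin{proof}
By Lemma \ref{lemma_annulus}, there is $\eta\in C^\infty_{\rm c}\big((0,\infty)\big)$
such that $\eta(V^2)\psi=\psi$ for $\psi\in\{\varphi,S\varphi\}$. Let
$A_r:=\eta(V^2)F_{1/r,f}(V)$. Adding the two formulas \eqref{eq_sum} and using
$p_{0,r}(\psi)\to\|\psi\|^2$, we get for these two vectors
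$$
T_r^0(\psi)=\langle\psi,A_r\psi\rangle+o(1)\quad\hbox{as }r\to\infty.
$$
Since $A_r$ commutes with $S$, \eqref{eq_S} gives
$\langle S\varphi,A_rS\varphi\rangle=\langle\varphi,A_r\varphi\rangle$. Hence
$$
\tau_r^{\rm nsym}(\varphi)-\tau_r^{\rm sym}(\varphi)
=\tfrac12\big(T_r^0(S\varphi)-T_r^0(\varphi)\big)\to0,
$$
and Theorem \ref{thm_sym} completes the proof.
\end{proof}

\end{document}
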